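\documentclass[aps,onecolumn,a4paper]{revtex4}
\usepackage{amsmath,amssymb,bm}
\def\ve{\varepsilon}
\def\uu{\bm{u}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title{Prandtl number scaling of exact steady states in the bulk of
Rayleigh-B\'enard convection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The joint $Ra$ and $Pr$ scaling of the Nusselt number $Nu$, the Reynolds
number $Re$, the temperature fluctuations $\theta'$ and the dissipation
rates is studied analytically for homogeneous Rayleigh-B\'enard convection
in a periodic cube. Simulations at $0.1\le Pr\le4$ support the
Grossmann-Lohse (GL) laws $Nu\sim(RaPr)^{1/2}$ and $Re\sim(Ra/Pr)^{1/2}$.
We prove that the full Boussinesq equations have smooth steady solutions
which obey these laws, together with $\theta'\sim\Delta$,
$\epsilon_u/(\nu^3L^{-4})\sim Re^3$ and
$\epsilon_\theta/(\kappa\Delta^2L^{-2})\sim RePr$. The constants are
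independent of both $Ra$ and $Pr$ in the whole region $Pr\ge1/10$,
$Ra\ge(2+Pr)^N$, where $N$ is an absolute exponent. For large $Pr$ we
also obtain the prefactors. No flow with a single length scale can satisfy
these laws together. Our solutions have two scales: slightly tilted
elevator columns carry the heat, and much finer rolls stop their growth.
The stability of the solutions is not addressed.
\end{abstract}
\maketitle

\section{Introduction}
In the ``ultimate'' regime of Rayleigh-B\'enard (RB) convection the
boundary layers no longer limit the transport. The theories of Kraichnan
\cite{kra62} and of Grossmann and Lohse (GL) \cite{gro00} agree on the
Rayleigh number exponents in this regime, but not on the Prandtl number
exponents. Up to logarithms, Kraichnan's prediction for $0.15<Pr\lesssim1$ is
\begin{equation}\label{kr}
Nu\sim Ra^{1/2}Pr^{-1/4},\qquad Re\sim Ra^{1/2}Pr^{-3/4},
\end{equation}
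whereas the bulk regime of the GL theory has
\begin{equation}\label{gl}
Nu\sim Ra^{1/2}Pr^{1/2},\qquad Re\sim Ra^{1/2}Pr^{-1/2}.
\end{equation}

The usual model of the bulk is homogeneous RB convection \cite{loh03},
\begin{align}
\partial_t\uu+\uu\cdot\nabla\uu&=-\nabla p+\nu\nabla^2\uu+\beta g\theta\hat{\bm z},
\qquad\nabla\cdot\uu=0,\label{b1}\\
\partial_t\theta+\uu\cdot\nabla\theta&=\kappa\nabla^2\theta+(\Delta/L)u_z ,\label{b2}
\end{align}
for fields of zero mean in a periodic cube of side $L$. Here
$Ra=\beta g\Delta L^3/(\nu\kappa)$ and $Pr=\nu/\kappa$. With $\la\cdot\ra$
the volume average, we put $u'=\la|\uu|^2\ra^{1/2}$,
$\theta'=\la\theta^2\ra^{1/2}$, $Re=u'L/\nu$,
$Nu=1+\la u_z\theta\ra L/(\kappa\Delta)$,
$\epsilon_u=\nu\la|\nabla\uu|^2\ra$ and
$\epsilon_\theta=\kappa\la|\nabla\theta|^2\ra$.

Calzavarini, Lohse, Toschi and Tripiccione \cite{cal05} simulated this
system for $Ra\le1.4\cdot10^7$ and $0.1\le Pr\le4$. They found
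$Nu\sim Pr^{0.43\pm0.07}$, $Re\sim Pr^{-0.55\pm0.01}$,
$\theta'\simeq\Delta$, $\epsilon_u\sim Re^{2.77}$ and
$\epsilon_\theta\sim(RePr)^{0.87}$, in favor of eq.~(\ref{gl}). Later
support for ultimate scaling has come from a closure model \cite{gar10},
from logarithmic lattices \cite{bar23}, and from two-dimensional
simulations with large-scale friction for $10^{-3}\le Pr\le10^2$
\cite{win23}. The known exact ``elevator modes'' grow exponentially
\cite{cal06}, and so give no scaling law. Between no-slip plates,
eq.~(\ref{gl}) is even false at large $Pr$, because $Nu$ is bounded by
about $0.026\,Ra^{1/2}$ uniformly in $Pr$ \cite{doe96,pla03}. This has led
to a revised model with $Nu$ decreasing in $Pr$ for $Pr\gtrsim1$
\cite{shi24}.

We know of no proof that the Prandtl number exponents in eq.~(\ref{gl})
are attained by any solution of eqs.~(\ref{b1})-(\ref{b2}). The aim of
this paper is to give one.

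\medskip\noindent{\bf Theorem 1.} {\it There are absolute constants $N$
and $C$ such that, for every $Pr\ge1/10$ and every $Ra\ge(2+Pr)^N$,
eqs.~(\ref{b1})-(\ref{b2}) have a smooth steady solution for which the
five ratios
\begin{equation}\label{five}
\frac{Nu}{(RaPr)^{1/2}},\quad\frac{Re}{(Ra/Pr)^{1/2}},\quad
\frac{\theta'}{\Delta},\quad\frac{\epsilon_u}{\nu^3L^{-4}Re^3},\quad
\frac{\epsilon_\theta}{\kappa\Delta^2L^{-2}RePr}
\end{equation}
lie between $1/C$ and $C$. Up to errors $O(Pr^{-1/3})$, uniform in $Ra$,
they equal $1$, $1$, $\sqrt{10/7}$, $1$ and $1$.}

\medskip
The content of the theorem is its uniformity as $Pr\to\infty$. It concerns
particular steady states, not averages over turbulent flow.
Section II reduces the equations and states the existence result on which
the rest is based. Sections III and IV deduce the laws for $Nu$ and $Re$
and for the dissipation rates and $\theta'$. Section V constructs the
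flow, and Section VI concludes.

\section{Details of the construction}
From now on the units of length, velocity and temperature are $L$,
$(\beta g\Delta L)^{1/2}$ and $\Delta$. Then $\nu=(Pr/Ra)^{1/2}$,
$\kappa=(RaPr)^{-1/2}$, and
\begin{equation}\label{nure}
Nu-1=(RaPr)^{1/2}\la u_z\theta\ra,\qquad Re=(Ra/Pr)^{1/2}u'.
\end{equation}
The letter $C$ denotes absolute constants, and $f\asymp g$ means
$g/C\le f\le Cg$.

Take positive integers $n,m,l$ and look for fields that are
$2\pi$-periodic functions of $X=2\pi(nx+mz)$ and $Y=2\pi ly$. Put
$K=2\pi(n^2+m^2)^{1/2}$, $k=2\pi l$ and $\tan\tau=m/n$. The fields are
constant along $\hat{\bm e}=(-\sin\tau,0,\cos\tau)$, and $X$ increases
along $\hat{\bm\xi}=(\cos\tau,0,\sin\tau)$. Define
\begin{equation}\label{par}
\ve=\frac Kk,\qquad R=\frac{Ra\cos^2\tau}{K^4},\qquad
G=\frac{k^4}{2\pi mRa}=\frac{\cos^2\tau}{2\pi mR\ve^4},\qquad
\eta=\ve^4R\tan^2\tau,
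\end{equation}
and $D=\ve\partial_X$, $A=-D^2-\partial_Y^2$, $[\psi,f]=\psi_YDf-f_YD\psi$.
We set
\begin{equation}\label{ans}
\theta=G\vartheta,\qquad
\uu=G(R/Pr)^{1/2}w\,\hat{\bm e}
+\kappa k\,(\psi_Y\hat{\bm\xi}-D\psi\,\hat{\bm y}).
\end{equation}
This velocity is solenoidal, $\nabla^2=-k^2A$, and
$\uu\cdot\nabla f=\kappa k^2[\psi,f]$. The equations for the vorticity
along $\hat{\bm e}$, the temperature, and the momentum along
$\hat{\bm e}$ become
\begin{align}
A^2\psi+Pr^{-1}[\psi,A\psi]+\ve^{-1}\vartheta_Y&=0,\label{r1}\\
A\vartheta+[\psi,\vartheta]&=\ve^2Rw+\ve\eta\psi_Y,\label{r2}\\
Aw+Pr^{-1}[\psi,w]&=\ve^2\vartheta.\label{r3}
\end{align}
Every solution of zero mean gives a steady solution of
eqs.~(\ref{b1})-(\ref{b2}). Indeed, the remaining terms of the momentum
equation form a curl-free field of zero mean, which is the gradient of a
periodic pressure.

We take $\psi$ odd and $\vartheta,w$ even in $Y$, and we let all three
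change sign under $(X,Y)\mapsto(-X,Y+\pi)$. The equations respect these
symmetries. A bar denotes the average over $Y$, and a prime on a function
of $X$ its derivative. Write
\[
\vartheta=T(X)+\ve b,\qquad w=W(X)+\ve\omega,\qquad\bar b=\bar\omega=0 .
\]
The odd functions $T$ and $W$ describe the {\it columns}, and $\psi$
describes the {\it rolls}. The limiting profiles of the columns are, on
$0<X<2\pi$,
\begin{equation}\label{prof}
T_*=\pi-X=2\sum_{j\ge1}\frac{\sin jX}{j},\qquad
W_*=\frac{X(\pi-X)(2\pi-X)}6=2\sum_{j\ge1}\frac{\sin jX}{j^3}.
\end{equation}
Note that $-W_*''=T_*$.

\medskip\noindent{\bf Proposition.} {\it There are absolute constants
$C_1,N_0$ such that for $C_1\le R\le Pr^2/C_1$, $0<\ve\le Pr^{-N_0}$ and
$0\le\eta\le\ve^{1/2}$, eqs.~(\ref{r1})-(\ref{r3}) have a smooth solution
with the above symmetries and
\begin{gather}
|W'-W_*'|\le C(R^{-1/3}+RPr^{-2}),\qquad
\la|T-T_*|\ra\le CR^{-1/3},\qquad|T|\le C,\label{p1}\\
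\la T'^2\ra\le CR^{1/3},\qquad|\psi_Y|+|D\psi|\le CR^{1/2},\qquad
\ve|b|+\ve|\omega|\le1/R.\label{p2}
\end{gather}}

The proof is in Section V. Its physical idea is the following. Because
the columns are tilted, their temperature has a steep vertical gradient.
Where this gradient is unstable, fine rolls grow until it is marginal,
$T'=-1$, which produces the sawtooth $T_*$. The rolls mix by shear
dispersion \cite{tay53}. If their amplitude is $a$, they multiply
$\kappa$ by about $1+a^2$, but $\nu$ only by about $1+a^2/Pr^2$. For
$a^2\sim R\sim Pr$ the columns therefore feel an effective Prandtl number
of order one.

Narrow vortices that hold a mean profile at marginality, bounded by
Painlev\'e layers, were found by formal asymptotics by Hall and Lakin
\cite{hal88} for G\"ortler flow. Blennerhassett and Bassom \cite{ble94}
found the corresponding rolls for convection between plates. We use their
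picture as an approximate solution. The new steps are its coupling to
tilted elevator columns and the proof that an exact solution lies nearby.

\section{$Nu(Ra,Pr)$ and $Re(Ra,Pr)$}
\subsection{Large Prandtl numbers}
The Proposition gives more than Theorem 1 requires.

\medskip\noindent{\bf Theorem 2.} {\it There are absolute constants $C_0,N$
with the following property. Let $C_u,C_\theta>0$ and
$R_*=Pr\,(C_u/C_\theta)^2$. Suppose that $Pr^{-1}\le C_\theta\le Pr$,
$C_0\le R_*\le Pr^2/C_0$ and $Ra\ge Pr^N$. Then there is a smooth steady
solution with
\begin{equation}\label{gen}
Nu\simeq\sqrt{7/10}\;C_uC_\theta\,(RaPr)^{1/2},\qquad
Re\simeq C_u(Ra/Pr)^{1/2},\qquad\theta'\simeq C_\theta\Delta,
\end{equation}
where the relative errors are at most $C(R_*^{-1/3}+R_*Pr^{-2})$.}

\medskip\noindent{\it Proof.} Put $R_0=315R_*/(2\pi^4)$ and
$G_0=\sqrt3\,C_\theta/\pi$, and choose
\[
m=\lceil Pr^{4N_0+1}\rceil,\qquad
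n=\Big\lceil\frac{(Ra/R_0)^{1/4}}{2\pi}\Big\rceil,\qquad
l=\Big\lceil\frac{(2\pi mG_0Ra)^{1/4}}{2\pi}\Big\rceil .
\]
For $N$ large we have $n\ge mPr$ and $l\ge Pr$. Hence $R/R_0$, $G/G_0$ and
$\cos\tau$ are all $1+O(1/Pr)$. By eq.~(\ref{par}), $\ve\le Pr^{-N_0}$ and
$\eta\le\ve^{1/2}$, so the Proposition applies if $C_0$ is large. The roll
velocity in eq.~(\ref{ans}) is at most
$C\kappa kR^{1/2}\le Pr^{N_0+C}Ra^{-1/4}$, which is below $C_u/Pr$ for $N$
large.

Parseval's identity gives $\la T_*^2\ra=\pi^2/3$,
$\la W_*T_*\ra=\pi^4/45$ and $\la W_*^2\ra=2\pi^6/945$. By
eqs.~(\ref{p1})-(\ref{p2}), with the stated relative errors,
\[
\la\theta^2\ra\simeq\frac{\pi^2}3G_0^2,\qquad
\la u_z\theta\ra\simeq\frac{\pi^4}{45}G_0^2\Big(\frac{R_0}{Pr}\Big)^{1/2},\qquad
\la|\uu|^2\ra\simeq\frac{2\pi^6}{945}G_0^2\frac{R_0}{Pr}.
\]
These values are $C_\theta^2$, $\sqrt{7/10}\,C_uC_\theta$ and $C_u^2$. Now
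use eq.~(\ref{nure}), in which the term $1$ is negligible. $\square$

\medskip
The choice $C_u=1$, $C_\theta=\sqrt{10/7}$ gives $R_*=0.7Pr$ and
\begin{equation}\label{main}
Nu=(RaPr)^{1/2}\big(1+O(Pr^{-1/3})\big),\qquad
Re=(Ra/Pr)^{1/2}\big(1+O(Pr^{-1/3})\big).
\end{equation}
This settles the first three ratios in eq.~(\ref{five}) for $Pr$ above an
absolute constant $Pr_*$. The choice $C_u=Pr^{-1/4}$,
$C_\theta=Pr^{-1/2}$ is also allowed, and gives steady states with
Kraichnan's exponents (\ref{kr}).

\subsection{Moderate Prandtl numbers}
The bounded range $1/10\le Pr\le Pr_*$ carries no information on the $Pr$
exponents, and a routine bifurcation argument covers it. Take $m=1$ and
$l=n$, so that $\ve^2=1+n^{-2}$ and $\eta=\ve^4R/n^2$, and regard
$n^{-2}$ as a small continuous parameter. In this subsection only, replace
the second symmetry by the requirement that all fields be odd in $X$.

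At $n^{-2}=0$ the mode $\sin iX\cos jY$ of $\vartheta$ is neutral when
$R=(i^2+j^2)^2$. Thus $R=4$ is a simple eigenvalue, crossed transversally,
with
\[
\vartheta=2w=B\sin X\cos Y,\qquad\psi=\tfrac14B\sin X\sin Y.
\]
For this mode $[\psi,A\psi]=0$ and $[\psi,\vartheta]=\frac18B^2\sin2X$.
The second-order corrections to $\vartheta$ and $w$ are therefore
$\vartheta_2\sin2X$ and $w_2\sin2X$, with
$\vartheta_2=-B^2(2+Pr^{-1})/48$ and $w_2=-B^2(1+2Pr^{-1})/96$. Projection
of the third-order terms on the neutral mode gives
\[
R=4-\tfrac12\vartheta_2-Pr^{-1}w_2+O(B^3)
=4+\tfrac1{48}(1+Pr^{-1}+Pr^{-2})B^2+O(B^3).
\]
The branch exists by Ref.~\cite{cra71} and depends continuously on $Pr$ and
$n^{-2}$. Fix a small $B_0>0$. For large $n$, the values of $R$ taken on
$B_0\le B\le2B_0$ cover an interval that is independent of $n$ and whose
length is bounded below uniformly in $Pr$. The values
$R=Ra\,n^2/[(2\pi)^4(n^2+1)^3]$ allowed by eq.~(\ref{par}) have spacing
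$O(Ra^{-1/4})$ near $4$. For every large $Ra$, one of them lies in that
interval. Then $G\asymp1$, the roll velocity is $O(Ra^{-1/4})$, and
$\la u_z\theta\ra\asymp u'\asymp\theta'\asymp1$, as required.

\section{Scaling laws for $\epsilon_u$, $\epsilon_\theta$ and the
temperature fluctuations}
\subsection{Kinetic and thermal dissipation rates}
Multiplying eqs.~(\ref{b1}) and (\ref{b2}) by $\uu$ and $\theta$ and
averaging gives, for any steady solution,
\begin{equation}\label{bal}
\frac{\epsilon_u}{\nu^3L^{-4}}=(Nu-1)RaPr^{-2},\qquad
\frac{\epsilon_\theta}{\kappa\Delta^2L^{-2}}=Nu-1 .
\end{equation}
The claims on the last two ratios in eq.~(\ref{five}) follow from those on
the first two. This completes the deduction of Theorem 1 from the
Proposition. The exponents $3$ and $1$ replace the fitted values $2.77$
and $0.87$ of Ref.~\cite{cal05}.

In the solutions of Theorem 2 the columns carry essentially all the heat,
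but they account for little of $\epsilon_\theta$. Their share is
\[
\kappa K^2G^2\la T'^2\ra/\epsilon_\theta\le C\la T'^2\ra/R\le CR^{-2/3}.
\]
The rest of the temperature variance is passed to the rolls and dissipated
there. For the solution (\ref{main}) the wavenumber of the columns is
$K\asymp(Ra/Pr)^{1/4}$. To leading order their width, shape and amplitude
are thus all independent of $\kappa$.

\subsection{Temperature fluctuations}
The solution (\ref{main}) has $\theta'\simeq\sqrt{10/7}\,\Delta$. Within
the family (\ref{gen}), the conditions $\theta'\asymp\Delta$ and
$\epsilon_u\asymp u'^3/L$ read $C_\theta\asymp1$ and
$C_uC_\theta\asymp C_u^3$. Together they single out the GL exponents.

The law for $\theta'$ also shows why two scales are needed. Define
$k_u^2=\la|\nabla\uu|^2\ra/u'^2$ and
$k_\theta^2=\la|\nabla\theta|^2\ra/\theta'^2$. In our units
eq.~(\ref{bal}) says that $\epsilon_u=\epsilon_\theta$, so
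\[
k_\theta/k_u=Pr^{1/2}\,u'/\theta' .
\]
The GL laws therefore force $k_\theta/k_u\asymp Pr^{1/2}$. Elevator modes
and weakly nonlinear cells have $k_\theta\asymp k_u$, and cannot satisfy
these laws uniformly in $Pr$.

\section{Structure of the flow}
We now prove the Proposition. Let $H=\overline{\psi_Yb}$ be the heat flux
of the rolls. Since $\overline{[\psi,b]}=DH$, the average of
eq.~(\ref{r2}) is equivalent to
\begin{equation}\label{mean}
T'=H-F+\eta,\qquad F'=RW,
\end{equation}
for some even function $F$. Eq.~(\ref{r1}) and the rest of
eq.~(\ref{r2}) then become
\begin{equation}\label{roll}
\begin{aligned}
A^2\psi+b_Y+Pr^{-1}[\psi,A\psi]&=0,\\
Ab+[\psi,b]-DH+(H-F)\psi_Y&=\ve^2R\omega .
\end{aligned}
\end{equation}
We solve eq.~(\ref{roll}) for given $F$ and $\omega$ in Subsections A-C,
and close the problem by a fixed point argument in Subsection D.

In this section $f\lesssim g$ means $|f|\le Pr^Cg$, with $C$ independent of
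$N_0$. We may assume $Pr\ge2$. A quantity $\lesssim\ve^c$ with $c>0$ is
then below any required power of $1/Pr$, once $N_0$ is chosen large.
Sobolev norms refer to the variables $(X/\ve,Y)$, in which
$\nabla=(D,\partial_Y)$. The embedding constants are independent of $\ve$.

\subsection{Amplitude of the rolls}
Let $\mathcal K$ be the closed convex set of triples
$(W,\omega,r)\in C^1\times C^0\times\mathbb R$, with the symmetries of
Section II and $\bar\omega=0$, such that
\[
|W'-W_*'|\le\tfrac12,\qquad|\omega|\le1,\qquad|r|\le1/R .
\]
Fix such a triple. On $[0,\pi]$ put $d=\min(X,\pi-X)$. Since
$\pi^2d/12\le W_*\le\pi^2d/3$, we have $d/4\le W\le4d$. For $R$ large,
define $X_0\in(0,\pi/2)$ and the even function $F$ by
\[
R\int_0^{X_0}XW\,dX=\pi(1-r),\qquad F=1+R\int_{X_0}^XW\,dX .
\]
Then $X_0\asymp R^{-1/3}$, and an integration by parts gives
$\la(1-F)_+\ra=1-r$. Equivalently, $\la\min(F,1)\ra=r$. Moreover
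\begin{equation}\label{F}
1-F\le CR^{1/3},\quad|F|+|F'|+|F''|\le CR,\quad F'(X_0)\ge1,\quad
|F-1|\ge|X-X_0|\ \text{ on }[0,\pi].
\end{equation}
The last bound holds because $d$ is concave, so that its mean between
$X_0$ and $X$ is at least $X_0/2$.

Let $h$ be the Hastings-McLeod solution \cite{has80} of $h''=h^3-sh$. It is
positive, decays as $s\to-\infty$, and behaves as $s^{1/2}$ as
$s\to+\infty$. We use the following known properties:
\begin{equation}\label{hm}
|h^{(j)}|\le C(1+|s|)^{1/2-j}\ \ (0\le j\le4),\qquad|h^2-s_+|\le C,\qquad
3h^2-s\ge(1+|s|)/C .
\end{equation}
They follow from Proposition 2.1 and Lemma 2.2 of Gallo and Pelinovsky
\cite{gal11}, whose function $\nu_0$ is related to ours by
$h(s)=2^{-1/3}\nu_0(2^{2/3}s)$. That proposition gives asymptotic
expansions which can be differentiated term by term, and that lemma gives
$\inf(3h^2-s)>0$.

Let $F_\ve$ be the mollification of $F$ at scale $\ve$ by an even kernel.
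Then $F_\ve-F\lesssim\ve^2$, $F_\ve'-F'\lesssim\ve$, $DF_\ve\lesssim\ve$,
and $D^jF_\ve\lesssim\ve^2$ for $2\le j\le4$. Define
\[
\delta^3=3\ve^2F'(X_0)^2,\qquad s=(F_\ve-1)/\delta,\qquad
a=\delta^{1/2}h(s),\qquad\Lambda=\delta+|F_\ve-1| .
\]
We have $\ve^{2/3}\le\delta\lesssim\ve^{2/3}$, $a^2\le C\Lambda\le CR$, and
$\Lambda\ge(\delta+|X-X_0|)/2$ on $[0,\pi]$. The chain rule, eq.~(\ref{hm})
and $\ve^2\le\Lambda^3$ give
\begin{equation}\label{da}
Da\lesssim\ve\Lambda^{-1/2}\le\delta,\qquad
D^ja\lesssim\ve^2\Lambda^{(j-5)/2}\lesssim\ve\quad(j=2,3,4).
\end{equation}
In particular $D(a^2)\lesssim\ve$ and $D^2(a^2)\lesssim\ve$. By the
equation for $h$ and the choice of $\delta$,
\begin{equation}\label{GL}
-3D^2a+a^3-(F_\ve-1)a
=3\ve^2\delta^{-3/2}\big(F'(X_0)^2-F_\ve'^2\big)h''
-3\ve^2\delta^{-1/2}F_\ve''h'\lesssim\ve^2\Lambda^{-1/2},
\end{equation}
where we used $F'(X_0)^2-F_\ve'^2\lesssim\Lambda$.

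Put $\alpha=\sqrt2\,a$ and take as approximate solution
\[
\psi_0=\alpha\sin Y,\qquad b_0=(\alpha-2D^2\alpha)\cos Y,\qquad
H_0=a^2-2aD^2a .
\]
With $I=aD^3a-Da\,D^2a$, the left sides of eq.~(\ref{roll}) become
\begin{gather*}
\sqrt2\,D^4a\sin Y-Pr^{-1}I\sin2Y,\\
\sqrt2\big(-3D^2a+a^3-(F-1)a+2D^4a-2a^2D^2a\big)\cos Y-2I\cos2Y .
\end{gather*}
By eqs.~(\ref{da}) and (\ref{GL}) both are $\lesssim\ve^2\Lambda^{-1/2}$.
So is $\ve^2R\omega$. The residual $\mathcal R$ of eq.~(\ref{roll})
therefore satisfies
\begin{equation}\label{res}
\|\mathcal R\|_{L^2}\lesssim\ve^{3/2}\Big(\int_0^\pi\frac{dX}\Lambda\Big)^{1/2}
\lesssim\ve^{3/2}|\ln\ve| .
\end{equation}

\subsection{Rolls of constant amplitude}
The amplitude $a$ is large, so advection is not a small term in the
linearized problem. We must exclude steady disturbances of the rolls at
every wavelength. Consider
\[
V=(\varphi,\chi),\qquad\varphi=\sum_{j\ge1}\varphi_j\sin jY,\qquad
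\chi=\sum_{j\ge1}\chi_j\cos jY,\qquad
\|V\|=\|\varphi\|_{H^3}+\|\chi\|_{H^1}.
\]
Let $V_1$ be the part with $j=1$ and $V_>$ the part with $j\ge2$. For a
function $J(X)$ and coefficients $\alpha,P$ define
\begin{equation}\label{calL}
\mathcal L(V,J)=\begin{pmatrix}
A^2\varphi+\chi_Y+Pr^{-1}\alpha\cos Y\,D(A-1)\varphi\\[2pt]
A\chi-DJ-(1-P)\varphi_Y+\alpha\cos Y\,(J+D\chi)+\alpha\sin Y\,D\varphi
\end{pmatrix}.
\end{equation}

\noindent{\bf Lemma 1.} {\it There is an absolute $\sigma_0\in(0,1]$ such
that, if $\alpha,P\ge0$ are constants with $\alpha P=0$ and
$\sigma=\alpha/Pr\le\sigma_0$, then for all smooth $V$ and $J$}
\[
\|V_>\|\le C(1+\alpha+P)\,\|\mathcal L(V,J)\|_{L^2}.
\]

\noindent{\it Proof.} Take Fourier series in $X$, so that $D=iq$, and put
$\lambda_j=j^2+q^2$ and $\gamma=\alpha q$. Let $f_j$ $(j\ge1)$ and $g_j$
$(j\ge0)$ be the harmonics of the two components of $\mathcal L(V,J)$, and
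let $|f|,|g|$ be their $\ell^2$ norms. If $\gamma=0$, each harmonic
$j\ge2$ solves its own $2\times2$ system. The determinant is
$\lambda_j^3-(1-P)j^2\ge\frac{15}{16}\lambda_j^3$, and the claim follows.

Let $\gamma\ne0$, so that $P=0$. As in the analysis of Kolmogorov flow
\cite{mes61}, we obtain three-term recurrences. With
$\zeta_j=(\lambda_j-1)\varphi_j$, $\varphi_0=\chi_0=0$ and $\delta_{j1}$ the
Kronecker symbol, they are
\begin{gather}
\lambda_j^2\varphi_j-j\chi_j+\tfrac i2\sigma q(\zeta_{j-1}+\zeta_{j+1})=f_j,\label{c1}\\
\lambda_j\chi_j-j\varphi_j+\delta_{j1}\alpha J
+\tfrac i2\gamma(\chi_{j-1}-\varphi_{j-1}+\chi_{j+1}+\varphi_{j+1})=g_j,\label{c2}\\
-iqJ+\tfrac i2\gamma(\chi_1+\varphi_1)=g_0 .\label{c3}
\end{gather}
Introduce $x_j=\chi_j+\varphi_j$ and
$e_j=(\lambda_j^2\varphi_j-j\chi_j)/(\lambda_j^2+j)$, with $x_0=e_0=0$.
Then
\begin{equation}\label{inv}
\varphi_j=\frac{jx_j}{\lambda_j^2+j}+e_j,\qquad
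\chi_j-\varphi_j=\mu_jx_j-2e_j,\qquad
\mu_j=\frac{\lambda_j^2-j}{\lambda_j^2+j}.
\end{equation}
Eliminating $J$ from eqs.~(\ref{c2})-(\ref{c3}) gives
\begin{gather}
d_jx_j+\tfrac i2\gamma(\mu_{j-1}x_{j-1}+x_{j+1})=S_j,\qquad
d_j=\frac{\lambda_j^3-j^2}{\lambda_j^2+j}+\delta_{j1}\frac{\alpha^2}2,\label{rec}\\
S_j=g_j+\delta_{j1}\frac{\alpha g_0}{iq}+S_j^e,\qquad
S_j^e=(\lambda_j+j)e_j+i\gamma e_{j-1}.\nonumber
\end{gather}

Define weights by $p_1=\mu_1$ and $p_{j+1}=p_j/\mu_j$. Then $p_1\le q^2$,
and for $j\ge2$ we have $1\le p_j\le\prod_{i\ge2}(i^3+1)/(i^3-1)=3/2$. Put
$y_j=p_jx_j$ and $M=\sup_j|y_j|$. Multiply eq.~(\ref{rec}) by the complex
conjugate $y_j^*$, sum over $j$ and take the real part. Since
$p_{j+1}\mu_j=p_j$, the terms with $\gamma$ on the left cancel, and
\begin{equation}\label{en}
\mathcal D:=\sum_j\frac{d_j}{p_j}|y_j|^2=\mathrm{Re}\sum_jS_jy_j^*,\qquad
\mathcal D\ge\frac12\sum_j\lambda_j|y_j|^2+\frac{\alpha^2}{2q^2}|y_1|^2 .
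\end{equation}
The lower bound uses $(\lambda_1^3-1)/(\lambda_1^2-1)\ge\lambda_1$ and
$d_j\ge\frac56\lambda_j$ for $j\ge2$. In particular
$\lambda_1M^2\le2\mathcal D$.

We also need to control $|\gamma|M^2$. For $j\ge2$, eq.~(\ref{rec}) reads
$d_jy_j+\frac i2\gamma(y_{j-1}+\mu_jy_{j+1})=p_jS_j$. Hence
\[
\tfrac12|\gamma|\,(|y_{j-1}|-|y_{j+1}|)\le\lambda_j|y_j|+2|S_j| .
\]
Multiply by $|y_{j-1}|+|y_{j+1}|$ and sum over every second $j$, starting
from any $j\ge2$. The left side telescopes, so
\begin{equation}\label{tel}
|\gamma|M^2\le C\mathcal D+C\sum_{j\ge2}|S_j|\,(|y_{j-1}|+|y_{j+1}|).
\end{equation}

It remains to estimate $e_j$. Let $\zeta=\sup_j|\zeta_j|$. By
eq.~(\ref{c1}), $|e_j|\le(|f_j|+\sigma|q|\zeta)/\lambda_j^2$. By
eq.~(\ref{inv}) and $2|q|\le\lambda_j$,
\[
|\zeta_j|\le|y_j|+(\lambda_j-1)|e_j|\le M+|f|/\lambda_1+\zeta/2 .
\]
Thus $\zeta\le2M+2|f|/\lambda_1$, and
\begin{equation}\label{ej}
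|e_j|\le2(|f|+\sigma|q|M)/\lambda_j^2 .
\end{equation}
As $\sum_j(1+|q|)/\lambda_j\le C$, it follows that
$\sum_j|S^e_j|\le C(1+\alpha)|f|+C\sigma(1+|\gamma|)M$. Inserting this in
eqs.~(\ref{en}) and (\ref{tel}) gives
\[
\mathcal D+(1+|\gamma|)M^2\le C(1+\alpha)(|f|+|g|)\mathcal D^{1/2}
+C\sigma(1+|\gamma|)M^2 .
\]
For small $\sigma_0$ the last term is absorbed, and
$\mathcal D\le C(1+\alpha)^2(|f|^2+|g|^2)$. Finally, eqs.~(\ref{inv}),
(\ref{ej}) and $q^2M^2\le2\mathcal D$ give
\[
\sum_{j\ge2}\big(\lambda_j^3|\varphi_j|^2+\lambda_j|\chi_j|^2\big)
\le C(\mathcal D+|f|^2).
\]
Summation over $q$ ends the proof. $\square$

\subsection{Modulated rolls}
We return to $\alpha=\sqrt2\,a(X)$. Since $\alpha\le CR^{1/2}$, we have
$\alpha\le\sigma_0Pr$ if $C_1$ is large. Let $\mathsf L$ be the
linearization of the left sides of eq.~(\ref{roll}) at $(\psi_0,b_0)$,
including the variation of $H$.

\medskip\noindent{\bf Lemma 2.} {\it The operator
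$\mathsf L:H^4\times H^2\to L^2\times L^2$ is invertible on functions with
the given symmetries and zero $Y$-average, and
$\|V\|\lesssim\delta^{-1}\|\mathsf LV\|_{L^2}$.}

\medskip\noindent{\it Proof.} The operator is a compact perturbation of
$(A^2,A)$, so it has index zero. It suffices to prove the estimate for
smooth $V$. Put
\[
P=1-F_\ve+a^2=\delta(h^2-s),\qquad J=\tfrac12\alpha(\chi_1+\varphi_1).
\]
The terms of $\mathsf LV$ that contain $F-F_\ve$, or $D^ja$ with $j\ge2$,
have $L^2$ norm $\lesssim\ve\|V\|$. Dropping them leaves
\[
\Phi=\mathcal L(V,J)+\mathcal BV,\qquad
\mathcal BV=D\alpha\begin{pmatrix}-Pr^{-1}\sin Y\,(A-1)\varphi_Y\\
\varphi_Y\cos Y-\chi_Y\sin Y\end{pmatrix},
\]
where $\mathcal L$ now has variable coefficients. Since
$\ve/\delta\le\ve^{1/3}$, it is enough to show that
$\|V\|\lesssim\delta^{-1}\|\Phi\|_{L^2}$. Let
\[
\mathcal E=\delta^{1/2}\|V_1\|+\|J\|_{L^2}+\|D\varphi_1\|_{H^2}+\|D\chi_1\|_{L^2}.
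\]

{\it Higher harmonics.} Take a partition of unity $\{\rho_i\}$ in the
variable $X/\ve$, with bounded overlap, supports of length at most
$C\delta^{-3/4}$, and $|D^j\rho_i|\le C\delta^{3/4}$ for $1\le j\le4$. As
$D\alpha\lesssim\delta$ and $DP\lesssim\ve$, the oscillations of $\alpha$
and $P$ on a support are $\lesssim\delta^{1/4}$ and $\lesssim\delta^{3/4}$.
Pick a point in each support. If $s\ge0$ there, then $|P|\le C\delta$. If
$s<0$, then $P>0$ and $\alpha\le C\delta^{1/2}$. In either case there are
constants $\alpha_i,P_i$, admissible in Lemma 1, with
$\alpha-\alpha_i\lesssim\delta^{1/4}$ and $P-P_i\lesssim\delta^{3/4}$ on
the support.

Apply Lemma 1 with these constants to $(\rho_iV,\rho_iJ)$, and sum the
squares over $i$. The commutators with $\rho_i$, the terms with $P-P_i$,
and $\mathcal BV$ contribute $\lesssim\delta^{3/4}(\|V\|+\|J\|_{L^2})$. In
eq.~(\ref{calL}), $\alpha$ multiplies only $J$ or terms carrying a factor
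$D$. The terms with $\alpha-\alpha_i$ therefore contribute
$\lesssim\delta^{1/4}(\mathcal E+\|V_>\|)$. After absorbing $\|V_>\|$ we get
\begin{equation}\label{high}
\|V_>\|\lesssim\|\Phi\|_{L^2}+\delta^{1/4}\mathcal E .
\end{equation}

{\it First harmonic.} With $A_1=1-D^2$, the first harmonic of $\Phi$ gives
\begin{equation}\label{first}
A_1^2\varphi_1-\chi_1=\Sigma_1,\qquad
A_1\chi_1-(1-P)\varphi_1+a^2(\chi_1+\varphi_1)=\Sigma_2 .
\end{equation}
The sources consist of the first harmonic of $\Phi$ and of terms in
$\varphi_2,\chi_2$ with a coefficient $\alpha$ or $D\alpha$. Both
coefficients are $\lesssim\Lambda^{1/2}$, so
\[
\Sigma:=\|\Lambda^{-1/2}\Sigma_1\|_{L^2}+\|\Lambda^{-1/2}\Sigma_2\|_{L^2}
\lesssim\delta^{-1/2}\|\Phi\|_{L^2}+\|V_>\| .
\]
Eliminate $\chi_1$, multiply by $\varphi_1$ and integrate:
\[
\int\Big(\varphi_1(A_1^3-1)\varphi_1+P\varphi_1^2
+a^2\varphi_1(A_1^2+1)\varphi_1\Big)
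=\int\Big(\Sigma_2\varphi_1+\Sigma_1(A_1+a^2)\varphi_1\Big).
\]
Let $E^2=\|D\varphi_1\|_{H^2}^2+\|\Lambda^{1/2}\varphi_1\|_{L^2}^2$. The
right side is $\lesssim\Sigma E$. The first term on the left is at least
$\|D\varphi_1\|^2_{H^2}/C$. After integration by parts, the third is at
least $2\int a^2\varphi_1^2$, up to terms containing $D(a^2)$ or
$D^2(a^2)$. These are
$\lesssim\ve\|\varphi_1\|_{H^2}^2\lesssim(\ve/\delta)E^2$. By
eq.~(\ref{hm}), $P+2a^2=\delta(3h^2-s)\ge\Lambda/C$. The left side is
therefore at least $E^2/C$, and $E\lesssim\Sigma$.

The second equation in (\ref{first}) can be written
\[
(A_1+a^2)(\chi_1-\varphi_1)=\Sigma_2+D^2\varphi_1-(P+2a^2)\varphi_1 .
\]
Since $P+2a^2\le C\Lambda$, this gives
$\|\chi_1-\varphi_1\|_{H^1}\lesssim\Sigma$. Hence
$\mathcal E\lesssim\Sigma$. With eq.~(\ref{high}) we obtain
$\mathcal E\lesssim\delta^{-1/2}\|\Phi\|_{L^2}+\delta^{1/4}\mathcal E$. The
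last term is absorbed, and
$\|V\|\le\delta^{-1/2}\mathcal E+\|V_>\|\lesssim\delta^{-1}\|\Phi\|_{L^2}$.
$\square$

\medskip
Now put $(\psi,b)=(\psi_0,b_0)+V$. Then $H=H_0+H_1+H_2$, with
$H_1=\overline{\psi_{0Y}\chi+\varphi_Yb_0}$ and
$H_2=\overline{\varphi_Y\chi}$. Eq.~(\ref{roll}) becomes
$V=-\mathsf L^{-1}(\mathcal R+\mathcal Q(V))$, where
\[
\mathcal Q(V)=\big(Pr^{-1}[\varphi,A\varphi],\;
[\varphi,\chi]-DH_2+H_2\psi_{0Y}+(H_1+H_2)\varphi_Y\big).
\]
We have $|\nabla\varphi|\le C\|V\|$, $\|H_1\|_{H^1}\lesssim\|V\|$ and
$\|H_2\|_{H^1}\le C\|V\|^2$. On the ball $\|V\|\le\ve^{3/4}$ the map
$\mathcal Q$ is therefore $\lesssim\ve^{3/2}$ in $L^2$, with Lipschitz
constant $\lesssim\ve^{3/4}$. By eq.~(\ref{res}) and Lemma 2, the fixed
point map sends this ball to $\|V\|\lesssim\ve^{5/6}|\ln\ve|$, with
Lipschitz constant $\lesssim\ve^{1/12}$. It is a contraction, uniformly on
$\mathcal K$.

Thus eq.~(\ref{roll}) has a solution that depends continuously on
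$(W,\omega,r)$. The equation for $\chi$ gives $\|\chi\|_{H^2}\lesssim1$.
Also $|a^2-(F_\ve-1)_+|\le C\delta$ by eq.~(\ref{hm}), and
$H_1+H_2\lesssim\ve^{3/4}$ pointwise. Consequently
\begin{equation}\label{out}
|H-(F-1)_+|\le\ve^{1/2},\qquad|\nabla\psi|\le CR^{1/2},\qquad b\lesssim1 .
\end{equation}

\subsection{Saturation of the columns}
Define a number $\tilde r$ and an odd periodic function $T$ by
\[
\tilde r=\eta+\la H-(F-1)_+\ra,\qquad T'=H-F-\la H-F\ra .
\]
By eq.~(\ref{out}), $|\tilde r|\le2\ve^{1/2}\le1/R$ and
$T'=-1+(1-F)_+ +O(1/R)$. Since $T(\pi)=0$, on $[0,\pi]$ we have
\[
T=\pi-X-\int_X^\pi(1-F)_+\,dX+O(1/R).
\]
The integral is bounded and vanishes for $X\ge X_0$. Together with
eq.~(\ref{F}), this gives all the bounds on $T$ in
eqs.~(\ref{p1})-(\ref{p2}).

Next let $\tilde w=\tilde W+\ve\tilde\omega$ be the solution of zero mean of
the linear equation (\ref{r3}), with $\vartheta=T+\ve b$. The advection
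term is skew, so this solution exists and is unique by the Lax-Milgram
theorem. By uniqueness it has the required symmetries. For fixed $\ve$,
elliptic regularity bounds it in $C^{1,1/2}$, uniformly on $\mathcal K$.
Its two parts satisfy
\begin{align}
-\tilde W''+Pr^{-1}\big(\overline{\psi_Y\tilde\omega}\big)'&=T,\label{w1}\\
A\tilde\omega&=\ve^2b-Pr^{-1}\big(\psi_Y\tilde W'+[\psi,\tilde\omega]
-\overline{[\psi,\tilde\omega]}\big).\label{w2}
\end{align}
On functions of zero $Y$-average, the Green function of $A$ on the
cylinder has a logarithmic singularity and decays exponentially. Hence
$\|\tilde\omega\|_\infty+\|\nabla\tilde\omega\|_\infty\le C\|A\tilde\omega\|_\infty$.
Let $\sigma_1=R^{1/2}/Pr\le C_1^{-1/2}$. For $C_1$ large, eq.~(\ref{w2})
gives
\[
\|\tilde\omega\|_\infty\le C(\sigma_1\|\tilde W'\|_\infty+\ve).
\]
Integrating eq.~(\ref{w1}) once, and using $-W_*''=T_*$ and
$\la\tilde W'-W_*'\ra=0$, we find
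\[
\|\tilde W'-W_*'\|_\infty\le C\sigma_1\|\tilde\omega\|_\infty+C\la|T-T_*|\ra .
\]
These two inequalities imply
\[
\|\tilde W'-W_*'\|_\infty\le C(RPr^{-2}+R^{-1/3})\le\tfrac12,\qquad
\|\tilde\omega\|_\infty\le1 .
\]

The map $(W,\omega,r)\mapsto(\tilde W,\tilde\omega,\tilde r)$ is therefore
a continuous compact map of $\mathcal K$ into itself. By Schauder's theorem
it has a fixed point. There $\la H-F\ra=\tilde r-\eta-r=-\eta$, so
eq.~(\ref{mean}) holds, along with eqs.~(\ref{roll}) and (\ref{r3}). We have
obtained a solution of eqs.~(\ref{r1})-(\ref{r3}) that satisfies
eqs.~(\ref{p1})-(\ref{p2}). It is smooth by elliptic regularity. This
proves the Proposition, and with it Theorems 1 and 2. $\square$

\section{Conclusions}
The five scaling laws examined numerically in Ref.~\cite{cal05} hold
together, with the exact GL exponents, for steady solutions of the
unmodified equations. They do so in a region of the $Ra$-$Pr$ plane that is
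unbounded in both directions. The solutions also give an exact example of
elevator columns saturated by a secondary flow, the kind of balance that
Ref.~\cite{cal05} proposed as setting the heat flux.

The result has three limitations. First, we do not show that the solutions
are stable, and we expect that they are not. Their columns are much
narrower than those seen in simulations, and Theorem 2 shows that other
steady states have other exponents. Which law turbulence selects is
therefore not decided here. Second, we have not computed the constants or
the exponent $N$, so the theorems do not apply quantitatively at the
simulated values of $Ra$. Third, the limit $Pr\to0$ remains open. It would
require rolls that mix momentum strongly, and these lie outside the range
$\alpha\le\sigma_0Pr$ of Lemma 1.

\end{document}
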